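\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\proj}[1]{[\![\, #1 \,]\!]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{Almost all decision trees allow a factor of two quantum speed-up, and no more}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every decision tree of depth $d$ can be evaluated with bounded error using $d/2+O(\sqrt d)$ quantum queries, answering a question of Montanaro. Conversely, all but a $2^{-\Omega(2^d)}$ fraction of trees need $d/2-O(\sqrt d)$ queries, whatever the number $n$ of variables. The previous lower bounds were $\Omega(d)$ for random trees and $n/2-o(n)$ for random boolean functions. When $n/d\to\infty$, we also find the exact coefficient of $\sqrt d$ in the number of queries needed to evaluate a random tree on a random input.
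\end{abstract}

% ------------------------------------------------------------------------------

\section{Introduction}

By how much can a quantum computer accelerate a typical classical query algorithm? For algorithms that read all $n$ input bits, the answer is a factor of two. Van Dam~\cite{vandam} showed how to learn the whole input with $n/2+O(\sqrt n)$ quantum queries. Ambainis, Ba\v{c}kurs, Smotrovs and de Wolf~\cite{absw}, improving on~\cite{ambainis}, showed that almost all boolean functions need $n/2-o(n)$ queries.

Less has been known about algorithms that adaptively choose $d$ of the $n$ bits. Montanaro~\cite{montanaro} proved that a random decision tree of depth $d$ needs $\Omega(d)$ quantum queries, except with probability $2^{-\Omega(2^{d/3})}$. His proof gives about $d/54$ queries, or $d/36$ with a weaker probability bound. He asked whether $d/2+O(\sqrt d)$ queries suffice for every tree. Van Dam's algorithm does not settle this, as it must know in advance which bits to read, and a tree may involve $2^d-1$ of them. Other quantum algorithms built from decision trees~\cite{linlin,beigi,cmp} gain when the tree is small or its answers are easy to guess, which is not the case for a random tree. Here we answer Montanaro's question positively and prove a matching lower bound.

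We use the same model as~\cite{montanaro}. A decision tree $T$ is a full binary tree with a variable $x_i$, $1\le i\le n$, at each internal vertex and an output at each leaf. It will be convenient to take the outputs to be $\pm1$. An input $x\in\{0,1\}^n$ determines a path from the root to a leaf, whose output is $T(x)$. A tree is {\em non-redundant} if no path repeats a variable. For $n\ge d$, a {\em random depth $d$ tree} is a uniformly random non-redundant tree of depth at most $d$ on $n$ variables~\cite{jackson}. Our results also hold in the {\em complete} model, where every leaf is required to have depth $d$. We write $Q_\epsilon(T)$ for the least number of quantum queries with which $T(x)$ can be computed with error probability at most $\epsilon$ on every $x$.

Our main result is the following.

\begin{thm}
\label{thm:main}
For every $0<\epsilon<1/2$ there are $C,c>0$ such that, for all $n\ge d\ge 1$, a random depth $d$ tree $T$ on $n$ variables satisfies
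\[ \Pr\left[\, |Q_\epsilon(T)-d/2| > C\sqrt d \,\right] \le 2^{-c\,2^d}. \]
\end{thm}

The probability bound is optimal up to the value of $c$, since for $n=d$ there are only $2^{O(2^d)}$ trees and some are constant. In the complete model with $n=d$, the tree computes a uniformly random function. So we also improve the lower bound of~\cite{absw} from $n/2-o(n)$ to $n/2-O(\sqrt n)$.

The upper bound holds for all trees, in an exact form. Put
\[ p(d,q) = 2^{-d}\sum_{0\le j\le q}\binom dj . \]
This is the probability with which van Dam's algorithm learns $d$ fixed bits using $q$ queries. It turns out that choosing the bits adaptively costs nothing.

\begin{thm}
\label{thm:alg}
Let $T$ be any decision tree of depth at most $d$, and let $0\le q\le d$ be an integer. There is a $q$-query quantum algorithm which, on every input $x$, outputs the leaf reached by $x$ with probability at least $p(d,q)$. In particular,
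\[ Q_\epsilon(T)\le d/2+\sqrt{(d/2)\ln(1/\epsilon)}. \]
If $T$ is non-redundant and all its leaves have depth $d$, then no $q$-query algorithm finds the leaf with probability greater than $p(d,q)$, even for uniformly random $x$.
\end{thm}

As the algorithm finds the leaf, it applies equally to partial functions and to relations. By first sampling a tree, it also nearly halves the cost of any randomised query algorithm, with an arbitrarily small constant increase in error.

Our last result looks inside the window of width $\sqrt d$. The {\em bias} of an algorithm is $2\Pr[\text{output}=T(x)]-1$ for uniformly random $x$. Let $\beta_q(T)$ be the best bias achievable with $q$ quantum queries. When there are many variables, the algorithm of Theorem~\ref{thm:alg} has asymptotically optimal bias, although only one bit of information about the leaf is wanted.

\begin{thm}
\label{thm:profile}
For every $\delta>0$ there is $K$ such that the following holds for $d\ge K$ and $n\ge Kd$. With probability at least $1-2^{-2^{d/2}}$, a random depth $d$ tree $T$ on $n$ variables satisfies $|\beta_q(T)-p(d,q)|\le\delta$ for all $q$.
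\end{thm}

Let $\Phi$ be the standard normal distribution function, and let $d$ and $n/d$ tend to infinity. By the central limit theorem, for almost all trees the number of queries necessary and sufficient for error $\epsilon$ on a random input is
\[ \frac d2+\frac{\Phi^{-1}(1-2\epsilon)}{2}\sqrt d+o(\sqrt d). \]
For worst-case inputs, Theorems~\ref{thm:alg} and~\ref{thm:profile} give
\begin{equation}
\label{eq:window}
\Phi^{-1}(1-2\epsilon)-o(1)\ \le\ \frac{2Q_\epsilon(T)-d}{\sqrt d}\ \le\ \Phi^{-1}(1-\epsilon)+o(1).
\end{equation}
The left side is positive for $\epsilon<1/4$, so in this range the additional $\sqrt d$ term in Montanaro's question is necessary.

The argument of~\cite{montanaro} uses average sensitivity, and at error $1/3$ cannot give more than $d/18$ for any tree. We instead follow~\cite{absw} in bounding the bias by the norm of a random matrix, which we estimate by its moments. The moments in~\cite{absw} have constant order. We need order $d^2$, and control these by showing that a low-degree polynomial cannot concentrate on a few leaves. The algorithm starts from van Dam's state and uses ``half a query'' at each level of the tree, an accounting suggested by the quantum Las Vegas complexity of Belovs and Yolcu~\cite{belovs}. Their general conversion to bounded error loses a constant factor; we give a schedule for the queries which loses nothing.

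% ------------------------------------------------------------------------------

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

The upper bound is contained in Theorem~\ref{thm:alg}, which is proved in Section~\ref{sec:alg}. Here we prove the lower bound. All trees in this section are non-redundant. The {\em shape} of a tree means the tree with its variables but without its outputs.

We work with functions $g:\{0,1\}^n\to\mathbb{C}$, with $\|g\|^2=\E_x|g(x)|^2$. The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ form an orthonormal basis. Write $\proj{\text{condition}}$ for the projector onto the span of those $\chi_S$ for which $S$ satisfies the condition, and put $P_q=\proj{|S|\le q}$. For a vertex $v$, let $I_v$ be the set of variables queried before reaching $v$. Let $\Pi_v$ be multiplication by the indicator of the inputs that reach $v$. If a condition depends only on $S\setminus I_v$, its projector commutes with $\Pi_v$. For a set $\K$ of leaves, or of vertices of equal depth, put $\Pi_\K=\sum_{v\in\K}\Pi_v$. If leaf $\ell$ has output $z_\ell$, then multiplication by $T(x)$ is the operator
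\[ F=\sum_\ell z_\ell\Pi_\ell . \]

We regard the state of a quantum algorithm as a vector-valued function $\Psi$ of $x$, on which these operators act coordinatewise. After $q$ queries every amplitude is a polynomial of degree at most $q$~\cite{bbcmw}, so $P_q\Psi=\Psi$. If $M$ is the final $\pm1$-valued observable, the bias is $\ip{\Psi}{FM\Psi}$. As $M$ commutes with $P_q$ and $\|\Psi\|=1$,
\begin{equation}
\label{eq:bias}
\beta_q(T)\le\|P_qFP_q\|.
\end{equation}

Changing $T(x)$ on a fraction $\mu$ of the inputs changes $\beta_q(T)$ by at most $2\mu$. This will allow us to use the bounded differences inequality.

\begin{thm}[McDiarmid~\cite{mcdiarmid}]
\label{thm:conc}
Let $g$ be a real function of independent random variables, such that changing the $i$'th variable changes $g$ by at most $c_i$. For $\delta>0$, each of $\Pr[g\ge\E g+\delta]$ and $\Pr[g\le\E g-\delta]$ is at most $\exp(-2\delta^2/\sum_ic_i^2)$.
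\end{thm}

In particular, for $y\ge0$,
\begin{equation}
\label{eq:tail}
p(m,m/2-y)\le e^{-2y^2/m},\qquad 1-p(m,m/2+y)\le e^{-2y^2/m}.
\end{equation}

We first reduce the norm in (\ref{eq:bias}) to a deterministic quantity. The proof splits a random sign into a raising and a lowering operator, a device familiar from operator Khintchine inequalities~\cite{haagerup} and from compressed oracles~\cite{zhandry}.

\begin{lem}
\label{lem:moment}
Fix a shape, an integer $k\ge1$, and operators $A$, $B$ of norm at most $1$ and rank at most $2^k$. Suppose that $\|\Pi_\K A\|\le\eta$ and $\|\Pi_\K B\|\le\eta$ for every set $\K$ of at most $k$ leaves. Then, for uniformly random outputs $z$,
\[ \Pr_z\left[\,\|A^*FB\|>4\eta\,\right]\le2^{-k}. \]
\end{lem}

\begin{proof}
Consider functions of both $x$ and $z$, with the norm obtained by averaging over both. Write $z^\K=\prod_{\ell\in\K}z_\ell$. On this space $F=D+D^*$, where for a function $e$ of $x$ alone
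\[ D(z^\K e)=\sum_{\ell\in\K}z^{\K\setminus\{\ell\}}\,\Pi_\ell e . \]
The projectors $\Pi_\ell$ are mutually orthogonal, so $D^*D(z^\K e)=z^\K\Pi_\K e$. Hence $DA$ and $DB$ have norm at most $\eta$ on functions of degree at most $k$ in $z$. Put $X=A^*FB$. For two such functions $g$ and $g'$,
\[ |\ip{g'}{Xg}|\le|\ip{Ag'}{DBg}|+|\ip{DAg'}{Bg}|\le2\eta\|g'\|\|g\| . \]
Both $X$ and $X^*$ raise the degree in $z$ by at most one. So each multiplies the norm of a function of degree less than $k$ by at most $2\eta$.

Let $X_k=\cdots XX^*X$ be the alternating product with $k$ factors. For each fixed $z$ we have $\|X_k\|=\|X\|^k$. Summing over an orthonormal basis of $(\ker B)^\perp$ gives
\[ \E_z\|X\|^{2k}\le\sum_e\E_z\|X_ke\|^2\le2^k(2\eta)^{2k}. \]
Now apply Markov's inequality.
\end{proof}

The hypothesis is supplied by the next lemma, whose proof is deferred to Section~\ref{sec:remaining}.

\begin{lem}
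\label{lem:few}
Let $d$ exceed a suitable absolute constant, let $s\ge1$, and let $q\le d/2-s\sqrt d$. Fix a shape whose leaves have depths between $d-\sqrt d$ and $d$. Then $\|\Pi_\K P_q\|\le16e^{-s}$ for every set $\K$ of at most $d^2$ leaves.
\end{lem}

\begin{lem}
\label{lem:norm}
Under the assumptions of Lemma~\ref{lem:few}, $\Pr_z[\,\|P_qFP_q\|>64e^{-s}\,]\le2^{-d^2}$.
\end{lem}

\begin{proof}
The operator $P_qFP_q$ is block diagonal, with blocks indexed by the part of $S$ consisting of variables absent from the tree. Each block is a submatrix of the one where this part is empty. So we may delete the absent variables and assume $n<2^d$. Then $P_q$ has rank at most $(n+1)^d\le2^{d^2}$, and Lemma~\ref{lem:moment} applies with $k=d^2$ and $A=B=P_q$.
\end{proof}

A random tree may have some shallow leaves, which we remove by a coupling. Let $M_j$ be the number of non-redundant trees of depth at most $j$ on $n-d+j$ variables, so $M_0=2$. Take a complete binary tree of depth $d$, and say that a vertex of depth $d-j$ has {\em height} $j$. Working down from the root, give each internal vertex a variable chosen uniformly from those not used above it. Independently, give every vertex a uniformly random sign, and mark each vertex of height $j$ with probability $2/M_j$. Let $T^{(\kappa)}$ be the decision tree which stops at the first marked vertex of height at most $\kappa$ and outputs its sign. Its leaves have depth at least $d-\kappa$, and its outputs are uniformly random given its shape.

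\begin{lem}
\label{lem:couple}
$T^{(d)}$ is distributed as a random depth $d$ tree. For $0\le\kappa\le d$, except with probability $2^{-2^{d-\kappa}}$, we have $|\beta_q(T^{(d)})-\beta_q(T^{(\kappa)})|\le2^{3-\kappa}$ for all $q$.
\end{lem}

This too is proved in Section~\ref{sec:remaining}. To deduce Theorem~\ref{thm:main}, put $\delta=(1-2\epsilon)/5$. Choose constants $s$ and $\kappa$ with $64e^{-s}\le\delta$ and $2^{3-\kappa}\le\delta$, and let $q=\lfloor d/2-s\sqrt d\rfloor$. We may assume that $d$ is large, since small $d$ is covered by increasing $C$.

Condition on the shape of $T^{(\kappa)}$. By (\ref{eq:bias}) and Lemma~\ref{lem:norm},
\[ \E_z\,\beta_q(T^{(\kappa)})\le\delta+2^{-d^2}\le2\delta. \]
Changing $z_\ell$ changes $\beta_q$ by at most $c_\ell=2^{1-|I_\ell|}$. Since $\sum_\ell2^{-|I_\ell|}=1$, we have $\sum_\ell c_\ell^2\le2^{2+\kappa-d}$. Theorem~\ref{thm:conc} and Lemma~\ref{lem:couple} now give
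\[ \Pr\left[\beta_q(T^{(d)})>4\delta\right]\le\exp(-\delta^22^{d-\kappa-1})+2^{-2^{d-\kappa}}. \]
If $Q_\epsilon(T)\le q$ then $\beta_q(T)\ge5\delta$, so Theorem~\ref{thm:main} follows. The complete model is $T^{(0)}$, and for it we simply take $\kappa=0$ and omit Lemma~\ref{lem:couple}, here and in Section~\ref{sec:profile}.

% ------------------------------------------------------------------------------

\subsection{Remaining lemmas}
\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Put $\tau=d^{-1/2}$, $\rho=(1-\tau)/(1+\tau)$ and $\alpha=2/\log_2d$. Let $N$ be the noise operator, defined by $N\chi_S=\rho^{|S|}\chi_S$. We claim that, in any non-redundant tree, any set $\K$ of vertices of depth $j$ satisfies
\begin{equation}
\label{eq:noise}
\|\Pi_\K N\Pi_\K\|\le|\K|^\alpha\left(\frac{1+\tau^2}{1+\tau}\right)^j .
\end{equation}
This is clear if $j=0$ or $\K$ is empty. Otherwise, split the inputs according to the variable at the root. Then
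\[ N=\frac1{1+\tau}\begin{pmatrix}N'&\tau N'\\ \tau N'&N'\end{pmatrix},\qquad
\Pi_\K=\begin{pmatrix}\Pi_{\K_0}&0\\0&\Pi_{\K_1}\end{pmatrix}, \]
where $N'$ is the noise operator on the other variables, and $\K_0$, $\K_1$ are the parts of $\K$ in the two subtrees. As $N'$ is positive semidefinite,
\[ \|\Pi_{\K_0}N'\Pi_{\K_1}\|^2\le\|\Pi_{\K_0}N'\Pi_{\K_0}\|\,\|\Pi_{\K_1}N'\Pi_{\K_1}\|. \]
Let $y\le1/2$ be the fraction of $\K$ in the smaller part, and put $a=(1-y)^\alpha$, $b=y^\alpha$. The norm of a block matrix is at most that of the matrix of norms of its blocks. By induction, it therefore suffices to show that
$\left(\begin{smallmatrix}a&\tau\sqrt{ab}\\ \tau\sqrt{ab}&b\end{smallmatrix}\right)$
has norm at most $1+\tau^2$. As $a,b\le1$, this amounts to
\[ (1+\tau^2-a)(1+\tau^2-b)\ge\tau^2ab . \]
If $y\le d^{-1/2}$ then $b\le1/2$, and the left side is at least $\tau^2/2\ge\tau^2ab$. If $y>d^{-1/2}$, concavity gives $1-a\ge\alpha y$ and $1-b\ge\alpha/2$. The left side is then at least $\alpha^2/(2\sqrt d)$, which exceeds $\tau^2$ for large $d$. This proves (\ref{eq:noise}).

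Now replace the given leaves by their ancestors at depth $m=\lceil d-\sqrt d\rceil$, which can only increase $\|\Pi_\K P_q\|$. We have $P_q\preceq\rho^{-q}N$ and $(d^2)^\alpha=16$. Also $\rho\le e^{-2\tau}$ and $m/2-q\ge(s-1/2)\sqrt d$. Hence
\begin{align*}
\|\Pi_\K P_q\|^2\le16\rho^{-q}\left(\frac{1+\tau^2}{1+\tau}\right)^m
&=16\,\rho^{m/2-q}\,(1-\tau^2)^{-m/2}\,(1+\tau^2)^m\\
&\le16\cdot e^{1-2s}\cdot2\cdot e\ \le\ 256e^{-2s}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Counting trees by their root gives $M_j=2+(n-d+j)M_{j-1}^2$. So a uniformly random one of these $M_j$ trees is a signed leaf with probability $2/M_j$. Otherwise it has a uniform root variable and two independent uniform subtrees. This proves the first claim, and also shows that $M_j\ge2^{2^j}$.

Give weight $2^j$ to each marked vertex of height $j>\kappa$, and let $Z$ be the total weight. The trees $T^{(d)}$ and $T^{(\kappa)}$ agree on any input whose path avoids these vertices, so they differ on a fraction at most $Z/2^d$ of the inputs. By independence,
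\[ \E\,2^{Z/2}\le\prod_{j=\kappa+1}^d\left(1+2^{1-2^j}2^{2^{j-1}}\right)^{2^{d-j}}\le\prod_{j=\kappa+1}^d2^{2^{d-j}}\le2^{2^{d-\kappa}}. \]
By Markov's inequality, $\Pr[Z\ge2^{d-\kappa+2}]\le2^{-2^{d-\kappa}}$.
\end{proof}

For a single subcube there is a sharper bound than Lemma~\ref{lem:few}, which we use in the next two sections.

\begin{fact}
\label{fact:cube}
If $B\subseteq I_v$, then $\|\Pi_v\proj{|S\cap B|\le j}\|^2\le p(|B|,j)$.
\end{fact}

\begin{proof}
Dropping the constraints on variables outside $B$ only increases $\Pi_v$. Both projectors then act on the variables in $B$ alone. On those variables, the first projects onto a unit vector whose Fourier coefficients all have modulus $2^{-|B|/2}$.
\end{proof}

% ------------------------------------------------------------------------------

\section{Proof of Theorem \ref{thm:alg}}
\label{sec:alg}

Pad $T$ with arbitrary queries so that all leaves have depth $d$. Name each vertex by the string of answers leading to it, and let $i(v)$ be the index queried at $v$. We use $d$ qubits, with basis states $\ket w$ for $w\in\{0,1\}^d$. Let $H_k$ be the Hadamard gate on qubit $k$, and define
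\[ Z_k\ket w=(-1)^{w_k\,x_{i(w_1\dots w_{k-1})}}\ket w,\qquad V=H_dZ_d\cdots H_1Z_1 . \]
If the first $k-1$ qubits hold a vertex $v$ and qubit $k$ is in the state $\ket+$, then $H_kZ_k$ sets qubit $k$ to $\ket{x_{i(v)}}$. So $V\ket+^{\otimes d}=\ket{\ell(x)}$, where $\ell(x)$ is the leaf reached by $x$.

As in~\cite{vandam}, let $\ket{\phi_q}$ be the uniform superposition of the strings of Hamming weight at most $q$. Its squared overlap with $\ket+^{\otimes d}$ is $p(d,q)$. Since $V$ is unitary, measuring $V\ket{\phi_q}$ gives $\ell(x)$ with probability $p(d,q)$. As written, $V$ makes $d$ queries. We will reorder it so that only $q$ are needed on $\ket{\phi_q}$.

Put $\sigma_k(w)=w_{k+1}+\dots+w_d$. For $0\le j\le d$, define two gates as follows:
\begin{itemize}
\item $Z_{k,j}$ acts as $Z_k$ on the strings with $w_k=1$ and $\sigma_k(w)=j$;
\item $H_{k,j}$ acts as $H_k$ on the strings with $\sigma_k(w)=j$.
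\end{itemize}
Call these sets of strings the {\em supports} of the gates. Each gate preserves the span of its support, and is defined to fix all other strings. Thus gates with disjoint supports commute. In particular, $V$ is obtained by taking $k=1,\dots,d$ in turn, and for each $k$ applying $Z_{k,j}$ and then $H_{k,j}$ for $j=d,\dots,0$.

We claim that $V$ is also obtained by performing rounds $j=d,\dots,0$, where round $j$ applies
\[ Z_{1,j},\dots,Z_{d,j}\quad\text{and then}\quad H_{1,j},\dots,H_{d,j} \]
in the order listed. Consider two gates whose relative order has changed. They have indices $(k,j)$ and $(k',j')$ with $k<k'$. Moreover, either $j<j'$, or $j=j'$ and the gates are $H_{k,j}$ and $Z_{k',j}$. In both cases, every $w$ in the support of the second gate satisfies
\[ \sigma_k(w)\ge w_{k'}+\sigma_{k'}(w)>j, \]
and so lies outside the support of the first. The two gates therefore commute, which proves the claim.

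Next, the product $Z_{d,j}\cdots Z_{1,j}$ costs one query. It fixes $\ket w$ if $w$ has weight at most $j$. Otherwise it multiplies $\ket w$ by $(-1)^{x_{i(w_1\dots w_{k-1})}}$, where $k$ is the position of the $(j+1)$'st 1 from the right. This index depends only on $w$, so we can compute it, make one controlled phase query, and uncompute it.

Finally, the gates in rounds $j>q$ and the $Z$ gates in round $q$ are supported on strings of weight greater than $q$. They come first and fix $\ket{\phi_q}$, so they may be omitted. This leaves one query in each of the rounds $q-1,\dots,0$, as required. The bound on $Q_\epsilon(T)$ follows from (\ref{eq:tail}).

Optimality follows much as in the non-adaptive case~\cite{fggs}. Let $\Psi_\ell$ be the component of the final state of a $q$-query algorithm on which it outputs $\ell$. This has degree at most $q$, so by Fact~\ref{fact:cube} the success probability on a random input is
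\[ \sum_\ell\|\Pi_\ell\Psi_\ell\|^2\le p(d,q)\sum_\ell\|\Psi_\ell\|^2=p(d,q). \]

% ------------------------------------------------------------------------------

\section{Proof of Theorem \ref{thm:profile}}
\label{sec:profile}

We cut the tree near the bottom. When there are many variables, paths in different subtrees below the cut have few variables in common. An algorithm then has to commit to one subtree, and gains nothing unless it is the correct one.

Fix constants $s\ge5$, $0<\gamma\le1/4$ and $\kappa$, and put
\[ r=\lceil\gamma d\rceil,\qquad h=d-r,\qquad b=\lfloor r/2-s\sqrt r\rfloor,\qquad\eta=64e^{-s}<1 . \]
Asymptotic notation refers to $d\to\infty$ with these constants fixed. Consider a non-redundant shape whose leaves have depths between $d-\kappa$ and $d$. For a leaf $\ell$, let $v(\ell)$ be its ancestor at depth $h$, and let $B_\ell=I_\ell\setminus I_{v(\ell)}$. Call the shape {\em spread} if
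\[ |B_\ell\cap I_{\ell'}|\le r/12\quad\text{whenever }v(\ell)\ne v(\ell'). \]
The main work is in the following lemma, which we prove in Section~\ref{sec:last}.

\begin{lem}
\label{lem:spread}
If $T$ has a fixed spread shape and uniformly random outputs, and $|q-d/2|\le s\sqrt d$, then
\[ \E_z\,\beta_q(T)\le p(h,q-b)+\sqrt{3\eta}+o(1), \]
uniformly in $q$, $n$ and the shape.
\end{lem}

Given $\delta\le1$, choose $s$ with $\sqrt{3\eta}\le\delta/8$ and $\kappa$ with $2^{3-\kappa}\le\delta/4$. For $|q-d/2|\le s\sqrt d$, the numbers $(q-b-h/2)/\sqrt h$ and $(q-d/2)/\sqrt d$ differ by at most $2s\sqrt\gamma+o(1)$. By the central limit theorem, we can therefore choose $\gamma$ so that $p(h,q-b)\le p(d,q)+\delta/8$ for all such $q$ and all large $d$.

Return to the coupling of Section~\ref{sec:main}, and condition on the variables at all vertices of depth less than $h$. Take two leaves $\ell$, $\ell'$ of the underlying complete tree with $v(\ell)\ne v(\ell')$. Reveal $I_{\ell'}$, and then the $r$ variables of $B_\ell$ one by one. Each lies in $I_{\ell'}$ with conditional probability at most $d/(n-d)\le1/(K-1)$. By a union bound, the complete tree fails to be spread with probability at most $4^d2^r(K-1)^{-r/12}$. For large $K$ this is at most $2^{-d}$. If the complete tree is spread, so is $T^{(\kappa)}$.

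We claim that, under this conditioning, for large $d$ and every $q\le d$,
\[ p(d,q)\le\E\,\beta_q(T^{(\kappa)})\le p(d,q)+\delta/2 . \]
For the first inequality, run the algorithm of Theorem~\ref{thm:alg} and return the output of the leaf it finds. Which leaf it finds does not depend on $z$, so wrong leaves contribute zero to the expected bias. The second inequality follows from Lemma~\ref{lem:spread} if $|q-d/2|\le s\sqrt d$. For smaller $q$ it follows from (\ref{eq:bias}) and Lemma~\ref{lem:norm}. For larger $q$ it holds because $p(d,q)\ge1-e^{-2s^2}$.

The $2^h$ subtrees of $T^{(\kappa)}$ rooted at depth $h$ are conditionally independent, and changing one changes $\beta_q$ by at most $2^{1-h}$. Apply Theorem~\ref{thm:conc} with deviation $\delta/4$ for each $q\le d$, and then Lemma~\ref{lem:couple}. The case $q>d$ being trivial, the conclusion of Theorem~\ref{thm:profile} fails with probability at most
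\[ 2(d+1)\exp(-\delta^22^{h-5})+2^{-2^{d-\kappa}}. \]
As $h\ge3d/4-1$, this is at most $2^{-2^{d/2}}$ for large $d$.

% ------------------------------------------------------------------------------

\subsection{Remaining lemma}
\label{sec:last}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Fixing the variables absent from the tree to their most favourable values does not decrease the bias of an algorithm. So we may assume $n<2^d$. Throughout, $v$ ranges over vertices of depth $h$, and {\em negligible} means at most $\exp(-\Omega(d^{1/3}))$ in absolute value.

Put $u=\lceil d^{2/3}\rceil$ and $t=q-u$. Given a $q$-query algorithm, let $\Psi$ be its state after $t$ queries, $W$ the rest of its circuit, and $M$ its final observable. Its bias is
\[ \ip{\Psi}{Y\Psi},\qquad\text{where } Y=FU,\quad U=W^*MW . \]
Here $U$ is a circuit with $2u$ queries. Every query circuit acts separately for each $x$, and so commutes with $F$. In particular, $Y$ is Hermitian and unitary.

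\medskip\noindent{\bf Some operators determined by the shape.}
Call a set $S$ {\em anchored} if $|S\cap B_\ell|\ge r/3$ for some leaf $\ell$. For each anchored set, choose one such $\ell$ and call $v(\ell)$ the {\em anchor} of $S$. Define
\begin{gather*}
J_v=\proj{|S|\le t\text{ and $S$ has anchor }v},\qquad J=\sum_vJ_v,\qquad G=\sum_v\Pi_vJ_v,\\
R=\proj{|S|\le d\text{ and }|S\cap B_\ell|\le r/3+2u\text{ for all }\ell},\\
\Lambda=\sum_\ell\Pi_\ell\proj{|S\setminus I_\ell|\ge r/4},\qquad E_a=\sum_v\Pi_v\proj{|S\setminus I_v|=a}.
\end{gather*}
Informally, $G$ keeps the part of the state that is anchored in the correct subtree. We have $\|G\|\le1$, since $\|Gg\|^2=\sum_v\|\Pi_vJ_vg\|^2$. The operator $\Lambda$ is a projector commuting with $F$. The $E_a$ are mutually orthogonal projectors summing to the identity, and we write $E_{\le a}$ and $E_{>a}$ for their partial sums. The range of $E_{\le a}$ consists of the functions which, for every $v$, have degree at most $a$ on the subcube of inputs reaching $v$. So a circuit with $j$ queries maps this range into that of $E_{\le a+j}$.

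For every leaf, $\Pi_\ell(J-G)=\Pi_\ell(J-J_{v(\ell)})$. Since the shape is spread, a set with an anchor other than $v(\ell)$ has at least $r/3-r/12=r/4$ elements outside $I_\ell$. Hence
\begin{equation}
\label{eq:lost}
\Lambda(J-G)=J-G .
\end{equation}

We also have
\begin{align*}
\Pi_\ell\Lambda P_{t+2u}&=\Pi_\ell\proj{|S\setminus I_\ell|\ge r/4\text{ and }|S|\le t+2u},\\
\Pi_\ell\Lambda E_{\le b+2u}&=\Pi_\ell\proj{|S\setminus I_\ell|\ge r/4\text{ and }|S\setminus I_{v(\ell)}|\le b+2u}.
\end{align*}
Fact~\ref{fact:cube} therefore gives the following bounds for every leaf $\ell$.
\[
\begin{array}{c|c}
A&\text{upper bound on }\|\Pi_\ell A\|^2\\ \hline
P_t\ \text{ or }\ (J-G)/2&p(|I_\ell|,\ t)\\
R&p(|B_\ell|,\ r/3+2u)\\
\Lambda P_{t+2u}&p(|I_\ell|,\ t+2u-r/4)\\
\Lambda E_{\le b+2u}&p(|B_\ell|,\ b+2u-r/4)
\end{array}
\]
Each bound has the form $p(m,m/2-\Omega(u))$ with $m\le d$, and so is negligible by (\ref{eq:tail}). For large $d$, each of these five operators annihilates all $\chi_S$ with $|S|>d$; for the last one, this is because $h+b+2u\le d$. So each has rank at most $2^{d^2}$, and each has norm at most $1$. Moreover $\|\Pi_\K A\|\le d\max_\ell\|\Pi_\ell A\|$ when $|\K|\le d^2$. By Lemma~\ref{lem:moment}, with probability $1-o(1)$ over $z$,
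\begin{equation}
\label{eq:thin}
\|A^*FB\|\text{ is negligible for all $A$, $B$ in the table.}
\end{equation}

The operator $E_{\le b}FE_{\le b}$ is the direct sum of the operators $P_bF_vP_b$, where $F_v$ is multiplication by the function computed by the subtree at $v$. Apply Lemma~\ref{lem:norm} to each subtree, with $r$ in place of $d$. Except with probability $2^{h-r^2}=o(1)$,
\begin{equation}
\label{eq:sub}
\|E_{\le b}FE_{\le b}\|\le\eta .
\end{equation}
The events (\ref{eq:thin}) and (\ref{eq:sub}) do not refer to the algorithm. We fix $z$ satisfying both, and bound the bias of an arbitrary algorithm.

\medskip\noindent{\bf Only the correct anchor contributes.}
The vector $\Psi_0=\Psi-J\Psi$ is supported on unanchored sets of size at most $t$, so $U\Psi_0$ is in the range of $R$. Both $\Psi$ and $J\Psi$ are in the range of $P_t$. By (\ref{eq:thin}), $\ip{\Psi}{Y\Psi_0}$ and $\ip{J\Psi}{Y\Psi_0}$ are negligible. As $Y$ is Hermitian, the bias is $\ip{J\Psi}{YJ\Psi}+o(1)$.

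Put $p_a=p(h,t-a)$ for integers $a$, and $w_a=\sum_v\|\proj{|S\setminus I_v|=a}J_v\Psi\|^2$. A set with $|S|\le t$ and $|S\setminus I_v|=a$ has $|S\cap I_v|\le t-a$. So by Fact~\ref{fact:cube},
\begin{equation}
\label{eq:weights}
\|E_aG\Psi\|^2\le p_aw_a,\qquad\sum_aw_a\le1 .
\end{equation}
For $a>b$ we have $t-a\le h/2-u+O(\sqrt d)$, so $p_a$ is negligible. Thus $G\Psi$ is within negligible distance of $\Gamma=E_{\le b}G\Psi$, and $J\Psi$ is within negligible distance of $\Gamma+\Delta$, where $\Delta=(J-G)\Psi$.

By (\ref{eq:lost}), every vector $\Xi$ satisfies
\[ \ip{\Delta}{Y\Xi}=\ip{\Psi}{(J-G)^*F\Lambda U\Xi}. \]
Now $UJ\Psi$ is in the range of $P_{t+2u}$, and $U\Gamma$ is in the range of $E_{\le b+2u}$. So by (\ref{eq:thin}), this inner product is negligible for $\Xi=J\Psi$ and for $\Xi=\Gamma$. It follows that the bias is $\ip{\Gamma}{Y\Gamma}+o(1)$.

\medskip\noindent{\bf The last $u$ queries.}
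Put $m=b-u$. Suppose that $a,c\le b$ and $a+c\le2m$. Then $(b-a)+(b-c)\ge2u$, so we can write $U=U_2U_1$, where $U_1$ makes at most $b-a$ queries and $U_2$ makes at most $b-c$. The ranges of $U_1E_{\le a}$ and $U_2^*E_{\le c}$ both lie in that of $E_{\le b}$. Since $Y=U_2FU_1$, (\ref{eq:sub}) gives $\|E_{\le c}YE_{\le a}\|\le\eta$. Taking $a=\min(b,2m-c)$ and using (\ref{eq:weights}), we obtain for $0\le c\le b$
\begin{equation}
\label{eq:cone}
\|E_{\le c}Y\Gamma\|^2\le\left(\eta+\|E_{>2m-c}\Gamma\|\right)^2\le3\eta+\sum_{a>2m-c}p_aw_a .
\end{equation}

Let $\mu_c=p_c-p_{c+1}$ for $0\le c<b$, and $\mu_b=p_b$. These numbers are non-negative, and $\sum_{c\ge j}\mu_c\le p_j$ for every integer $j$, with equality for $0\le j\le b$. By Cauchy--Schwarz, (\ref{eq:weights}) and (\ref{eq:cone}),
\begin{align*}
|\ip{\Gamma}{Y\Gamma}|^2\le\sum_{c=0}^bp_c\|E_cY\Gamma\|^2
&=\sum_{c=0}^b\mu_c\|E_{\le c}Y\Gamma\|^2\\
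&\le3\eta+\sum_aw_a\,p_a\,p_{2m-a}\ \le\ 3\eta+p_m^2 .
\end{align*}
The last step uses the log-concavity of the binomial distribution function on the integers. Since $p_m=p(h,q-b)$, the bias is at most $p(h,q-b)+\sqrt{3\eta}+o(1)$. The excluded values of $z$ contribute $o(1)$ to the expectation.
\end{proof}

% ------------------------------------------------------------------------------

\section{Conclusions}

Every classical algorithm making $d$ queries to bits can be simulated with $d/2+O(\sqrt d)$ quantum queries, and for almost all decision trees this is optimal to within $O(\sqrt d)$. Two questions about the second-order term remain open. The first is to close the gap in (\ref{eq:window}) for worst-case inputs.

The second is to find the optimal bias when $n=O(d)$. It is not always $p(d,q)$. Take the complete model with $n=d$, let $q=\lfloor d/2-5\sqrt d\rfloor$, and put $p=p(d,q)$ and $X=P_qFP_q$. Van Dam's algorithm prepares the state proportional to $\sum_{|S|\le q}\chi_S(x)\ket S$. The two-outcome measurement with expectation operator $X/\|X\|$, written in the Fourier basis, then has bias $\operatorname{tr}(X^2)/(2^dp\|X\|)$. We have $\E\operatorname{tr}(X^2)=2^dp^2$, and $\|X\|\le1/2$ with high probability by Lemma~\ref{lem:norm}. So the expected bias is at least $2p-o(1)$. It would be interesting to know how large $n-d$ must be for this advantage to disappear.

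% ------------------------------------------------------------------------------

\end{document}
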